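# Semi-vicious walkers and the total TASEP current for many particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crossover from $m$ vicious walkers to the totally asymmetric simple exclusion process (TASEP) is described by a function $f_m(\alpha)$, which also generates the moments of the total TASEP current. We find its asymptotics as $m\to\infty$ with $\alpha=-s/\sqrt m$. For $s<1/2$ we prove that $\log f_m=\frac43sm+G(s)m^{1/3}+o(m^{1/3})$, where the scaling function $G$ depends only on the Airy$_2$ process. For $s>1/2$ we compute the term of order $m$ explicitly. The two regimes meet at a phase transition of fifth order. We obtain the large deviation function of the current and a central limit theorem with variance of order $m^{4/3}$. The results also hold on the lattice when $m$ grows as a power of time.

## 1. Introduction

The fluctuations of a single particle in a one-dimensional driven system of the Kardar–Parisi–Zhang (KPZ) class are known in great detail. Much less is known about the total number of jumps made by all particles. On a ring its large deviation function was found by Derrida and Lebowitz [1], and finite-time results followed [2]. On the infinite line this quantity is a sum of many correlated displacements, which finite-dimensional limit theorems do not control.

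Dorlas, Povolotsky and Priezzhev [3] approached the problem through semi-vicious walkers (SVW), a model connecting Fisher's vicious walkers [4] with the TASEP. For a fixed number $m$ of particles they showed that the survival probability in the crossover region tends to an integral $f_m(\alpha)$. They related it to the total current and evaluated it as $\alpha\to\pm\infty$. They left open the joint scaling of $m$ and $\alpha$, in which they expected a new scaling function of the KPZ class.

Several neighbouring questions are settled. The diffusive limit of the TASEP is given by the top eigenvalues of the minors of a GUE matrix [5, 6, 7]. These converge locally to the Airy$_2$ process [8, 9] and decorrelate at larger separations [10, 11]. Central limit theorems are known for integrals of the limiting Airy processes [12] and of the flat KPZ fixed point [13]. Large deviations are known for one particle [14], for the top curve of Dyson's Brownian motion [15], and in variational form for the TASEP and the directed landscape [16, 17]. To our knowledge, neither the large-$m$ behaviour of $f_m$ nor that of the total current has been obtained.

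We solve this problem in the scaling $\alpha\sim m^{-1/2}$. The answer has two parts. Below a critical value of the scaling variable, the expected KPZ function appears in a term of order $m^{1/3}$. Above it, the term of order $m$ becomes nonlinear, and we find it explicitly. We then derive the large deviations and the typical fluctuations of the current.

The main technical difficulty is that convergence to the Airy process is local, whereas we need exponential moments over $m^{1/3}$ correlation lengths. We bound the transfer operator of the minors by the resolvent of a free fermion Hamiltonian. This reduces the problem to a ground state energy. We prove that this energy converges by showing that all states of bounded energy are rigid.

Section 2 describes the model and states the results. Section 3 studies the transfer operator. Section 4 derives the asymptotics of $f_m$, and Section 5 those of the current. Section 6 discusses what remains open.

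## 2. Model and results

### 2.1 Semi-vicious walkers

Take $m$ particles on $\mathbb Z$ starting from $X^0=\{x^0_1<\dots<x^0_m\}$. At each time step they are updated from right to left. A particle with an empty site ahead jumps with weight $p$ and stays with weight $1-p$. A blocked particle stays with weight $1-p+\kappa p$. The total weight $\mathcal P_t(X^0)$ after $t$ steps is the survival probability. The value $\kappa=0$ gives vicious walkers and $\kappa=1$ gives the TASEP. For $\kappa>1$ the quantity $\mathcal P_t$ is only a partition function.

Let $Y_t$ be the total number of jumps in the TASEP with jump probability $\tilde p\in(0,1)$. Comparison of the weights gives [3]
$$\mathbb E e^{\gamma Y_t}=(1-\tilde p+\tilde pe^\gamma)^{mt}\,\mathcal P_t(X^0),\qquad \kappa=e^{-\gamma},\quad p=\frac{\tilde pe^\gamma}{1-\tilde p+\tilde pe^\gamma}.\tag{1}$$

Let $\phi$ be the standard Gaussian density. Theorem 3 of [3] states that, for fixed $m$, as $t\to\infty$ and $(1-\kappa)\sqrt{tp(1-p)}\to\alpha$, the survival probability tends to
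$$f_m(\alpha)=\int\limits_{u_1<\dots<u_m}\!\!du\int\limits_{z_i>u_i}\!dz_2\cdots dz_m\prod_{i=2}^m\frac{(z_i-u_i)^{i-2}e^{-\alpha(z_i-u_i)}}{(i-2)!}\prod_{i=1}^m\phi(z_i)\prod_{i<j}(z_j-z_i),\tag{2}$$
where $z_1=u_1$. Accordingly, the rescaled current
$$y_t=\frac{Y_t-m\tilde pt}{\sqrt{t\tilde p(1-\tilde p)}}$$
converges in law to a variable $y$ with $\mathbb Ee^{\alpha y}=e^{m\alpha^2/2}f_m(\alpha)$.

### 2.2 Results on the survival probability

#### The KPZ regime, $s<1/2$

Let $\mathcal A$ be the stationary Airy$_2$ process, and put
$$\Lambda_L(\sigma)=\frac1L\log\mathbb E\exp\Big(\sigma\int_0^L\mathcal A(\tau)\,d\tau\Big),\qquad\Lambda(\sigma)=\lim_{L\to\infty}\Lambda_L(\sigma).$$

**Theorem 1.** *The limit $\Lambda(\sigma)$ exists and is finite for all $\sigma<1$. For every real $s<1/2$, as $m\to\infty$,*
$$\log f_m\Big(-\frac s{\sqrt m}\Big)=\frac43sm+G(s)\,m^{1/3}+o(m^{1/3}),\qquad G(s)=\int_0^1\Lambda(2sv)\,v^{-1/3}dv.\tag{3}$$

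This range contains all $s<0$, where $f_m$ is a true survival probability. The function $G$ is convex and has no parameters.

#### The regime $s>1/2$ and the transition

For $r>1$ define
$$w=\frac{r\log r-r+1}{(r-1)^2},\qquad s=\sqrt{w(w+r-1)},\qquad a=\frac ws,\qquad b=ra.\tag{4}$$

**Theorem 2.** *The map $r\mapsto s$ is an increasing bijection of $(1,\infty)$ onto $(1/2,\infty)$. For every real $s$,*
$$\lim_{m\to\infty}\frac1m\log f_m\Big(-\frac s{\sqrt m}\Big)=\Psi(s)=\begin{cases}\frac43s,&s\le\frac12,\\[1mm] 1+\frac12(b^2-3a^2)+\frac43sa^3-a\big(\frac1s-a\big)\log r,&s>\frac12.\end{cases}\tag{5}$$
*For $s>1/2$ the function $\Psi$ is analytic, with $\Psi'(s)=2a-\frac23a^3+s(1-a^2)^2$. As $s\downarrow1/2$,*
$$\Psi(s)=\tfrac43s+\tfrac9{10}\big(s-\tfrac12\big)^5+O\big((s-\tfrac12)^6\big).\tag{6}$$

As $s\to\infty$, formula (5) gives $\Psi(s)=s^2/2+1+o(1)$. This agrees with the fixed-$m$ asymptotics $f_m(\alpha)\simeq e^{\alpha^2m(m-1)/2}m^{m-1}/(m-1)!$ for $\alpha\to-\infty$ found in [3].

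### 2.3 The total current in TASEP

#### Large deviation function

Since $\Psi$ is differentiable on $\mathbb R$, the Gärtner–Ellis theorem gives the following.

**Corollary.** *For $z>4/3$,*
$$\lim_{m\to\infty}\frac1m\log\mathbb P(y\le-zm^{3/2})=-I(z),\qquad I(z)=\sup_s\,\big(sz-\Psi(s)\big).$$

By (6),
$$I(\tfrac43+x)=\tfrac12x+\tfrac45\big(\tfrac29\big)^{1/4}x^{5/4}+O(x^{3/2})\quad\text{as }x\downarrow0.$$
The Gaussian left tail of [3] is recovered only as $z\to\infty$, where $I(z)=z^2/2-1+o(1)$.

#### Central limit scaling

**Theorem 3.** *The constant $D=\int_{\mathbb R}\mathrm{Cov}(\mathcal A(0),\mathcal A(\tau))\,d\tau$ is finite and positive. As $m\to\infty$,*
$$\mathbb Ey=-\tfrac43m^{3/2}-\tfrac65\,\mathbb E\mathcal A(0)\,m^{5/6}+o(m^{5/6}),\qquad\mathrm{Var}\,y\sim\tfrac32Dm^{4/3},$$
*and $(y-\mathbb Ey)/\sqrt{\mathrm{Var}\,y}$ converges to the standard Gaussian law.*

Thus the diffusion constant of the centre of mass decays as $m^{-2/3}$, compared with $m^{-1}$ for free particles.

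#### A growing number of particles on the lattice

**Theorem 4.** *Fix $\tilde p$, and let $m,t\to\infty$ with $x^0_m-x^0_1=O(m)$.*

*(i) Suppose $m^{7/3}\log^2t=o(t)$, and take $\gamma=-s/\sqrt{mt\tilde p(1-\tilde p)}$ in (1). Then (3) and (5) hold with $\mathcal P_t(X^0)$ in place of $f_m$, and the Corollary holds for $y_t$.*

*(ii) If $m^{8/3}\log^2t=o(t)$, then Theorem 3 holds for $y_t$.*

## 3. The transfer operator

Positive constants $c,C$ may change from line to line. They never depend on $k$ or $m$. Operator inequalities are understood as inequalities of quadratic forms.

### 3.1 GUE minors

Let $H_k$ be the $k\times k$ corner of an infinite GUE matrix, with density proportional to $e^{-\mathrm{tr}H_k^2/2}$. Denote its eigenvalues by $\xi^k_1>\dots>\xi^k_k$, and put
$$\lambda_k=\xi_1^k,\qquad\chi_k=k^{1/6}(\lambda_k-2\sqrt k),\qquad S_m=\lambda_1+\dots+\lambda_m.$$
We drop the index $k$ from $\xi$ and $\chi$ when it is fixed. We use the following known facts.

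**(A)** By [6], the array $(\xi_j^k)_{j\le k\le m}$ has density $\prod_j\phi(\xi^m_j)\prod_{i<j}(\xi^m_i-\xi^m_j)$ on the set $\xi^{k+1}_{j+1}\le\xi^k_j\le\xi^{k+1}_j$. The sequence $(\lambda_k)$ has the joint law of
$$\max_{0=t_0\le\dots\le t_k=1}\ \sum_{i\le k}\big(B_i(t_i)-B_i(t_{i-1})\big),$$
where the $B_i$ are independent standard Brownian motions.

**(B)** The density in (A) is a product of log-concave functions of coordinates and of their differences, so it is log-supermodular. By the FKG inequality [18] the array is associated: increasing functions of it are nonnegatively correlated.

**(C)** For all $k$ and $h>0$,
$$\mathbb P(\chi_k>h)\le Ce^{-ch^{3/2}},\qquad\mathbb P(\chi_k<-h)\le Ce^{-ch^2}.$$
For $h\le2k^{2/3}$ this follows from [19, Theorem 1]. For larger $h$, use Gaussian concentration for the first bound. For the second, use monotonicity in $h$ and the fact that $\lambda_k$ exceeds all $k$ diagonal entries.

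**(D)** As $n\to\infty$, the process $\chi_{\lfloor n+2n^{2/3}\tau\rfloor}$ converges to $\mathcal A(\tau)$ in finite-dimensional distributions [8, 9]. So does $\chi_k(\tau)$ as $k\to\infty$, when $H_k(\tau)$ is the stationary Ornstein–Uhlenbeck process with correlation $e^{-k^{-1/3}|\tau|}$ [20]. Any fixed number of top eigenvalues converge, after the same rescaling, to the top points of the Airy point process.

**(E)** Let $N(x)$ be the number of eigenvalues above $x$, and let $\bar N_k(x)$ and $V_k(x)$ be its mean and variance for $H_k$. Put $\nu_k(x)=\frac1{2\pi}\int_x^\infty\sqrt{(4k-z^2)_+}\,dz$. Then
$$|\bar N_k(x)-\nu_k(x)|\le C,\qquad V_k(x)\le C\log(2+\nu_k(x))\quad(x\ge-\sqrt k).$$
The first bound is proved in [21]. The second follows from [22, Lemma 2.3] when $\nu_k(x)$ is large, and from $V_k\le\bar N_k$ otherwise.

We also use an elementary remark.

**(F)** Suppose processes on a bounded interval converge in finite-dimensional distributions and have uniformly bounded one-point exponential moments of every order. Then the exponential moments of their integrals converge. Indeed, each term of the exponential series converges by dominated convergence, and Jensen's inequality dominates the series.

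By (B), (C), (D) and (F), the function $L\mapsto L\Lambda_L(\sigma)$ is finite and superadditive. It is at least $L\sigma\mathbb E\mathcal A(0)$. Hence $\Lambda=\lim_L\Lambda_L=\sup_L\Lambda_L$ exists in $(-\infty,\infty]$ and is convex.

The next identity is essentially contained in [5, 6, 7]. We derive it directly from (2). Write $He_n$ for the monic Hermite polynomials of the weight $\phi$.

**Lemma 1.** $f_m(\alpha)=e^{-m\alpha^2/2}\,\mathbb Ee^{-\alpha S_m}$. *In particular, $y$ has the law of $-S_m$.*

*Proof.* Put $g_j=\phi He_{j-1}$ and $\mathsf Jg(u)=\int_u^\infty g$. Shift all variables in (2) by $-\alpha$ and integrate over $z$. This gives
$$f_m(\alpha)=e^{-m\alpha^2/2}\int_{u_1<\dots<u_m}e^{\alpha\sum u_i}\det[\mathsf J^{i-1}g_j(u_i)]\,du.$$

The density in (A) is $\det[g_j(z_i)]$, where $z_1<\dots<z_m$ is the spectrum of $H_m$. Fix the spectrum $z'_1<\dots<z'_{m-1}$ of $H_{m-1}$ and integrate over $z_2,\dots,z_m$. After row additions, row $i\ge2$ becomes $\mathsf Jg_j(z'_{i-1})$. Iterating shows that $\det[\mathsf J^{i-1}g_j(u_i)]$ is the joint density of the smallest eigenvalues of $H_m,\dots,H_1$. The symmetry $H\to-H$ completes the proof. ∎

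### 3.2 The spectrum

Let $L^2_k$ be the space of square-integrable functions of the spectrum of $H_k$. It has the orthonormal basis
$$h_{\mathbf n}=\Big(\frac{\prod_{i<k}i!}{\prod_in_i!}\Big)^{1/2}\frac{\det[He_{n_i}(\xi_j)]}{\prod_{i<j}(\xi_i-\xi_j)},\qquad n_1>\dots>n_k\ge0.$$
As usual, we identify $L^2_k$ with $\wedge^kL^2(\mathbb R)$. Then $h_{\mathbf n}$ is the state of $k$ fermions occupying the oscillator levels $n_i$.

The degree of $h_{\mathbf n}$ is $\sum d_i$, where $d_i=n_i-k+i\ge0$. Let $\mathcal N$ be the operator multiplying $h_{\mathbf n}$ by its degree, and put
$$\mathcal H=k^{-1/3}\mathcal N.$$
Then $\langle\psi,\mathcal N\psi\rangle=\mathbb E|\nabla\psi|^2$, and $-\mathcal H$ generates the eigenvalue dynamics of the Ornstein–Uhlenbeck process in (D).

The transfer operator $P_k:L^2_k\to L^2_{k+1}$ is conditional expectation given $\xi^{k+1}$.

**Lemma 2.** *The operator $P_k$ preserves the degree, and its norm in degree $d$ is at most $(1+d/k)^{-1/2}$. If bounded functions $W_k\ge0$ of $\xi^k$ satisfy $W_k^2\le c_k(1+\mathcal N/k)$, then*
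$$\mathbb E\prod_{k\le m}W_k\le\prod_{k\le m}c_k^{1/2}.$$

*Proof.* By (A), the conditional density of $\xi^k$ is $k!$ times the ratio of the two Vandermonde determinants. Integrating with $He_{n+1}'=(n+1)He_n$ gives
$$P_kh_{\mathbf n}=\Big(\frac{k!}{\prod(n_i+1)}\Big)^{1/2}h_{(n_1+1,\dots,n_k+1,0)}.$$
The first claim follows from
$$\frac{k!}{\prod(n_i+1)}=\prod_i\frac{k-i+1}{k-i+1+d_i}\le\Big(1+\frac{\sum d_i}k\Big)^{-1}.$$
Therefore $\|P_kW_k\|^2=\|P_kW_k^2P_k^*\|\le c_k$. By the Markov property of the spectra, the expectation equals $\langle1,P_mW_m\cdots P_1W_11\rangle$. ∎

### 3.3 States of low energy

Let $\Pi_n$ be the projection of $L^2(\mathbb R)$ onto the levels $0,\dots,n-1$. Let $R_n^-$ count the empty levels among these, and let $R_n^+$ count the occupied levels among the others. The degree is the sum of $|n-k+\frac12|$ over occupied levels $n\ge k$ and empty levels $n<k$. Hence, for integer $A\ge0$,
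$$(A+\tfrac12)R^\pm_{k\pm A}\le\mathcal N.\tag{7}$$

The next lemma is similar in spirit to Lyons' comparison of determinantal measures [23], but the state need not be determinantal.

**Lemma 3.** *Let $\psi\in L^2_k$ be a unit vector of degree at most $A$. Then*
$$\mathbb P(\lambda_{k+A}\le x)\le\|1_{\xi_1\le x}\psi\|^2\le\mathbb P(\lambda_{k-A}\le x),$$
*where the second inequality requires $A<k$.*

*Proof.* Let $g=1_{(-\infty,x]}$. By (7), $\psi$ lies in $\wedge^k\mathrm{Ran}\,\Pi_{k+A}$. Thus $\langle\psi,g^{\otimes k}\psi\rangle$ is at least the product of the $k$ smallest eigenvalues of $g$ compressed to $\mathrm{Ran}\,\Pi_{k+A}$. All eigenvalues lie in $[0,1]$, so this is at least the determinant, which equals $\mathbb P(\lambda_{k+A}\le x)$.

Again by (7), $\psi=\omega\wedge\psi'$, where $\omega$ is the ground state of $k-A$ fermions and $\|\psi'\|=1$. The vector $g^{\otimes(k-A)}\omega$ is $\mathbb P(\lambda_{k-A}\le x)^{1/2}$ times a wedge of orthonormal vectors. Wedging with a one-particle unit vector is a contraction, which gives the second inequality. ∎

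**Lemma 4.** *For all $n\ge1$ and $x$, as operators on $L^2_k$,*
$$2^{\pm(N(x)-\bar N_n(x))}\le e^{2V_n(x)}\,3^{R_n^\pm}.$$

*Proof.* We use Halmos' decomposition of two projections [24]. Let $g=1_{(x,\infty)}$. Let $u_i$ be orthonormal eigenvectors of $g$ compressed to $\mathrm{Ran}\,\Pi_n$, with eigenvalues $q_i\in(0,1)$. Put $\omega_i=\sqrt{q_i(1-q_i)}$ and $v_i=(g-q_i)u_i/\omega_i$. Then $\bar N_n=\sum q_i$ and $V_n=\sum\omega_i^2$.

The $v_i$ are orthonormal and orthogonal to $\mathrm{Ran}\,\Pi_n$. Each plane spanned by $u_i,v_i$ is invariant under $g$ and $\Pi_n$. Dropping the index, on this plane we have
$$g=\begin{pmatrix}q&\omega\\\omega&1-q\end{pmatrix},\qquad\pm\begin{pmatrix}0&\omega\\\omega&0\end{pmatrix}\le\begin{pmatrix}\omega^2&0\\0&1\end{pmatrix}.$$
Put $c_+=1+q+\omega^2\ge1$ and $c_-=1-\frac q2+\frac{\omega^2}2\ge\frac12$. It follows that
$$2^{g}=1+g\le\mathrm{diag}(c_+,3c_+),\qquad2^{-g}=1-g/2\le\mathrm{diag}(c_-,3c_-).$$
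So $2^{\pm N}\le c_\pm3^{R^\pm}$ on the one-particle states of the plane. The same holds on its empty and full states, where $N=0$ and $N=1$ respectively. On the Fock space of the orthogonal complement of all the planes, $2^{\pm N}\le3^{R^\pm}$.

Take the tensor product of these inequalities and use $\log c_\pm\le\pm q\log2+2\omega^2$. ∎

**Lemma 5.** *For every $\eta>0$ and all $k$,*
$$\chi_+\le(1+\eta)\mathcal H+C_\eta,\qquad\min(\chi_-,\sqrt k)\le\eta\mathcal H+C_\eta.$$

*Proof.* For a unit vector $\psi$, an event $\mathcal B$ and $E\ge0$,
$$\|1_{\mathcal B}\psi\|^2\le(1+\eta)\|1_{\mathcal H>E}\psi\|^2+(1+\eta^{-1})\|1_{\mathcal B}1_{\mathcal H\le E}\|^2.\tag{8}$$

First take $\mathcal B=\{\chi>h\}$, $E=h/(1+\eta)$ and $A=\lfloor Ek^{1/3}\rfloor$. We have $2\sqrt{k+A}\le2\sqrt k+Ek^{-1/6}$. So Lemma 3 bounds the last squared norm in (8) by $\mathbb P(\chi_{k+A}>h-E)$. Integrating (8) over $h>0$ and using (C) gives $\chi_+\le(1+\eta)^2\mathcal H+C_\eta$.

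For the second bound we may assume that $k$ is large. Take $\mathcal B=\{\chi<-h\}$ with $h\le\sqrt k$, and put $E=h/\eta$, $A=\lceil k^{1/3}\rceil$ and $x=2\sqrt k-hk^{-1/6}$. On $\mathcal B$ we have $N(x)=0$, whereas $\nu_{k-A}(x)\ge ch^{3/2}-C$. Lemma 4, (7) and (E) bound the last squared norm by $C3^{h/\eta}e^{-ch^{3/2}}$. Integrate over $0<h\le\sqrt k$. In both cases, rename $\eta$ to finish. ∎

Define $\bar\xi_j$ by $\nu_k(\bar\xi_j)=j-\frac12$, and consider the set of rigid configurations
$$\Omega=\Big\{|\xi_j-\bar\xi_j|\le\varepsilon k^{-1/6}\text{ for }J\le j\le k+1-J,\quad\max_j|\xi_j|\le2\sqrt k+Mk^{-1/6}\Big\}.$$

**Lemma 6.** *Given $C_0$ and $\varepsilon,\delta\in(0,1)$, there are $J$ and $M$ with the following property. For large $k$, every unit vector with $\langle\psi,\mathcal H\psi\rangle\le C_0$ satisfies $\|1_{\Omega^c}\psi\|^2\le\delta$.*

*Proof.* The condition involving $M$ is handled by Lemma 5, Markov's inequality and the symmetry $H\to-H$. For the other condition, replace $\psi$ by $\psi'=1_{\mathcal H\le E}\psi$. Since $\|\psi-\psi'\|^2\le C_0/E$, the error is small for a large fixed $E$. By symmetry it suffices to consider $J\le j\le(k+1)/2$.

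Put $x_\pm=\bar\xi_j\pm\varepsilon k^{-1/6}$ and $A=\lceil\varepsilon'k^{1/3}\rceil$. For large $J$ we have $-\nu_k'\ge ck^{1/6}j^{1/3}$ on $[x_-,x_+]$. Also
$$\nu_{k\pm A}(x)=(1\pm A/k)\,\nu_k\big(x/\sqrt{1\pm A/k}\big).$$
Here the argument is shifted by $O(\varepsilon'k^{-1/6})$, and the prefactor contributes $O(\varepsilon'j^{1/3})$. Choose $\varepsilon'$ to be a small multiple of $\varepsilon$. Then (E) gives
$$\bar N_{k+A}(x_+)\le j-c\varepsilon j^{1/3}+C,\qquad\bar N_{k-A}(x_-)\ge j+c\varepsilon j^{1/3}-C,$$
and the corresponding variances are $O(\log j)$.

The inequality $\xi_j>x_+$ implies $N(x_+)\ge j$, and $\xi_j<x_-$ implies $N(x_-)<j$. Hence Lemma 4 and (7) give
$$\|1_{\xi_j\notin[x_-,x_+]}\psi'\|^2\le C\,3^{E/\varepsilon'}j^C2^{-c\varepsilon j^{1/3}}.$$
The sum over $j\ge J$ tends to zero as $J\to\infty$. ∎

## 4. Asymptotic form of the crossover function

Put $\beta=s/\sqrt m$. By Lemma 1, $f_m(-s/\sqrt m)=e^{-s^2/2}\mathbb Ee^{\beta S_m}$.

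### 4.1 The leading order: proof of Theorem 2

Removing the top eigenvalues from an interlacing array of depth $m$ leaves an interlacing array of depth $m-1$. By (A), the density of $(\lambda_1,\dots,\lambda_m)$ on $x_1\le\dots\le x_m$ is therefore
$$\varrho(x)=\phi(x_m)\,\mathbb E\big[\det(x_m-H_{m-1});\ \lambda_k\le x_k\text{ for all }k<m\big].\tag{9}$$

**Lemma 7.** *If $\theta\ge\sqrt m$ and $0\le\mu_k\le C_0k^{-1/2}$, then*
$$\varrho(x)\le\theta^m\exp\Big(\frac{\theta^2}2-\theta x_m+\sum_{k<m}\mu_k(x_k-2\sqrt k)+Cm^{2/3}\Big),$$
*where $C$ depends only on $C_0$.*

*Proof.* We apply the Cauchy–Schwarz inequality to (9). The standard formula for the one-point GUE density reads
$$\mathbb E\det(x-H_{m-1})^2=(m-1)!\sum_{j<m}He_j(x)^2/j!.$$
For $j\le\theta^2$,
$$|\phi(x)He_j(x)|=\Big|\int_{\mathbb R}(\theta+iv)^je^{(\theta+iv)^2/2-(\theta+iv)x}\frac{dv}{2\pi}\Big|\le C\theta^{j+1}e^{\theta^2/2-\theta x}.$$
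Since $\theta^{2j}/j!$ increases in this range,
$$\phi(x)\big(\mathbb E\det(x-H_{m-1})^2\big)^{1/2}\le C\sqrt m\,\theta^me^{\theta^2/2-\theta x}.$$

By Markov's inequality, the probability of the event in (9) is at most
$$e^{2\sum\mu_k(x_k-2\sqrt k)}\ \mathbb E\exp\Big(2C_0\sum_{k<m}k^{-2/3}(\chi_k)_-\Big).$$
By convexity and (C), the last expectation is at most $\max_k\mathbb Ee^{Cm^{1/3}(\chi_k)_-}\le e^{Cm^{2/3}}$. ∎

#### The optimal profile

Substitution in (4) gives
$$b=a+s(1-a^2),\qquad b+\frac1b=2a+\frac1s\log\frac ba,\qquad2sa<1,\qquad a<1<b.\tag{10}$$
Here $2sa<1$ says that $\int_1^r\log x\,dx<(r-1)^2/2$, and $b>1$ says that $\log r>2(r-1)/(r+1)$.

Fix $s$ and regard $b$ as a function of $a$ through the first relation. The inequalities in (10) define an interval of values of $a$. On this interval the function $2a+s^{-1}\log(b/a)-b-1/b$ has derivative
$$(1-2sa)\Big(\frac1{sb}-\frac1{sa}-1+\frac1{b^2}\Big)<0.$$
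So $s$ determines $a$ and $r$ uniquely and analytically. Since $s\to1/2$ as $r\to1$ and $s\to\infty$ as $r\to\infty$, the map $r\mapsto s$ is an increasing bijection.

For $s\le1/2$ set $a=b=1$. For all $s$ define, on $[0,1]$,
$$\vartheta(u)=\begin{cases}\sqrt u,&u\le a^2,\\a+s(u-a^2),&u>a^2,\end{cases}\qquad\ell(u)=\int_0^u\frac{dv}{\vartheta(v)}.$$
Then $\vartheta'\ge s$, $\vartheta(1)=b$ and $\ell(1)=b+1/b$.

We also have $\ell(u)\ge2\sqrt u$, with equality for $u\le a^2$. Indeed, beyond $a^2$ the function $\vartheta-\sqrt u$ is convex and starts from zero with negative slope. So $\ell-2\sqrt u$ first increases and then decreases to $b+1/b-2>0$.

Put
$$\Phi=\frac{b^2}2+\log b-\int_0^1\log\vartheta\,du-a^2+\frac43sa^3.$$
For $s\le1/2$ this equals $4s/3$. For $s>1/2$, integration and the relation $1-b/s=a^2-a/s$ give the expression in (5).

#### Upper bound

Take $\theta_k=\sqrt m\,\vartheta(k/m)$, $\theta=\theta_m$ and $\mu_k=\theta_k-\theta_{k-1}-\beta$. These satisfy the hypotheses of Lemma 7. Summation by parts gives
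$$\beta\sum_{k\le m}x_k+\sum_{k<m}\mu_kx_k-\theta_mx_m=-\sum_{k<m}\theta_k(x_{k+1}-x_k)-\mu_mx_m.$$
Replace the sums of $\log\theta_k$ and $\mu_k\sqrt k$ by integrals. For $|x_m|\le m$ we obtain
$$e^{\beta\sum x_k}\varrho(x)\le e^{m\Phi+Cm^{2/3}}\prod_{k<m}\theta_ke^{-\theta_k(x_{k+1}-x_k)}.\tag{11}$$
The product is a probability density for the increments, and the integration over $x_m$ costs a factor $2m$.

The region $|x_m|>m$ contributes at most $e^{Cm-cm^2}$, by Cauchy–Schwarz and Gaussian concentration of $\|H_m\|$. Hence $\log\mathbb Ee^{\beta S_m}\le m\Phi+Cm^{2/3}$.

#### Lower bound

For $s\le1/2$, Jensen's inequality and (C) give
$$\log\mathbb Ee^{\beta S_m}\ge\tfrac43sm-Cm^{1/3}.\tag{12}$$

For $s>1/2$, let $T$ be the set of ordered $x$ with $\eta\le x_k/\sqrt m-\ell(k/m)\le3\eta$ for all $k$. With probability tending to one, $\lambda_k\le2\sqrt k+\eta\sqrt m$ for all $k<m$. On this event the constraint in (9) holds throughout $T$. Since $\ell(1)>2$, the semicircle law gives, in probability,
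$$\frac1m\log\det\big(\ell(1)-H_{m-1}/\sqrt m\big)\to\log b+\frac1{2b^2}.$$
Thus, on $T$ and for large $m$,
$$\varrho(x)\ge m^{m/2}\exp\big(m[\log b-b^2/2-1-C\eta]\big).$$

To estimate the volume of $T$, set $x_k=2\eta\sqrt m+\sum_{i\le k}E_i/\theta_i$, with independent standard exponential variables $E_i$. This vector has density $\prod\theta_ie^{-E_i}$, and the variance of $x_m$ is $O(\log m)$. By Kolmogorov's inequality and the law of large numbers, with probability tending to one it lies in $T$ and $\sum E_i\ge(1-\eta)m$. Therefore $|T|\ge\frac12e^{(1-\eta)m}/\prod\theta_i$.

Letting $\eta\to0$, we find
$$\liminf\frac1m\log\mathbb Ee^{\beta S_m}\ge s\int_0^1\ell-\frac{b^2}2+\log b-\int_0^1\log\vartheta.$$
Now $\int\vartheta'\ell=b\ell(1)-1=b^2$ and $\int(\vartheta'-s)\ell=a^2-\frac43sa^3$. So the right side equals $\Phi$, which proves (5).

#### Order of the transition

Regard $\Phi$ as a function of $s$ and $a$, with $b=a+s(1-a^2)$. By (10),
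$$\partial_a\Phi=(1-2sa)\big(b+1/b-2a-s^{-1}\log r\big)=0.$$
Using (4) and (10) again,
$$\Psi'=\partial_s\Phi=(1-a^2)\Big(b+\frac1b\Big)-\int_{a^2}^1\frac{u-a^2}{\vartheta(u)}du+\frac43a^3=2a-\frac23a^3+s(1-a^2)^2.$$
For $r=1+x$ we have the convergent expansions
$$w=\tfrac12-\tfrac x6+\tfrac{x^2}{12}+\dots,\qquad a=1-x+\tfrac76x^2+\dots,\qquad s=\tfrac wa=\tfrac12+\tfrac x3+\dots$$
Hence
$$\Psi'-\tfrac43=(1-a)^2\big[s(1+a)^2-\tfrac23(2+a)\big]=\tfrac1{18}x^4+O(x^5).$$
Substituting $x=3(s-\frac12)+\dots$ and integrating gives (6). ∎

### 4.2 The ground state energy

For a bounded function $U$ on $\mathbb R$, let $e_k(U)$ be the largest eigenvalue of $U(\chi)-\mathcal H$ on $L^2_k$.

**Lemma 8.** *Fix $0<\rho<1$ and $C_1$. Suppose that $U$ is bounded and monotone, and that*
$$|U(0)|+\mathrm{Lip}\,U\le C_1,\qquad\mathbb EU(\chi_k)\ge0,\qquad U(\chi)_+\le\rho\mathcal H+C_1.$$
*Then $0\le e_k(U)\le C(\rho,C_1)$. Along any sequence of such pairs $(k,U)$ with $k\to\infty$ and $U(x)\to\sigma x+c_0$ pointwise,*
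$$e_k(U)\to\Lambda(\sigma)+c_0.$$

*Proof. Step 1: bounds on the ground state.* The trial function $1$ gives $e=e_k(U)\ge0$. Let $\psi>0$ be the normalized eigenfunction, and write $\langle\cdot\rangle$ for averages under $\mathbb Q=\psi^2\mathbb P$.

We have $k^{-1/3}|\nabla\chi|^2=1$. So, for a bounded Lipschitz function $\zeta(\chi)$, the eigenvalue equation gives
$$\langle\zeta\psi,\mathcal H\zeta\psi\rangle=\langle\zeta^2(U-e)\rangle+\langle\zeta'^2\rangle.$$
Applying the hypothesis on $U_+$ to $\zeta\psi$, we obtain
$$(1-\rho)\langle\zeta^2U_+\rangle\le\langle\zeta'^2\rangle+C_1\langle\zeta^2\rangle.$$
The choice $\zeta=1$ bounds $\langle U_+\rangle$, and hence both $e$ and $\langle\psi,\mathcal H\psi\rangle$. The choice $\zeta=\sqrt{1+U_+}$ then gives $\langle U_+^2\rangle\le C$.

*Step 2: lower bound.* Let $\xi(\tau)$ be the process generated by $-\mathcal H$, and put $F=\int_0^LU(\chi(\tau))\,d\tau$. In the stationary state, (C), (D) and (F) give
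$$L^{-1}\log\mathbb Ee^F\to\Lambda_L(\sigma)+c_0.\tag{13}$$
By the Feynman–Kac formula, $\mathbb Ee^F=\langle1,e^{L(U-\mathcal H)}1\rangle\le e^{Le}$. Thus $\liminf e\ge\Lambda(\sigma)+c_0$. In particular, $\Lambda(\sigma)$ is finite.

*Step 3: reduction to rigid initial data.* We use an entropy argument of Donsker–Varadhan type. Let $\mathbb P_\xi$ be the law of the process started at $\xi$, and put $g(\xi)=\log\mathbb E_\xi e^F$. Let $\mathbb Q_\xi$ have density
$$\mathcal D=e^{F-Le}\,\psi(\xi(L))/\psi(\xi)$$
with respect to $\mathbb P_\xi$. This is the ground state transform, whose stationary law is $\mathbb Q$.

Put $\Gamma(\xi)=\mathbb E_{\mathbb Q_\xi}[F-\log\mathcal D]$. The function $\log\psi$ is $\mathbb Q$-integrable by the Gaussian logarithmic Sobolev inequality. So stationarity gives $\langle\Gamma\rangle=Le$. Jensen's inequality gives $\Gamma\le g$, and positivity of relative entropy gives $\Gamma(\xi)\le\mathbb E_{\mathbb Q_\xi}F$.

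Fix $\varepsilon,\delta\in(0,\frac12)$ and take $\Omega$ from Lemma 6, which applies by Step 1. Use the first bound on $\Omega$ and the second on its complement. Cauchy–Schwarz and $\langle U_+^2\rangle\le C$ give
$$Le\le\max\big(0,\sup_\Omega g\big)+CL\sqrt\delta.\tag{14}$$

*Step 4: comparison with the stationary state.* Suppose that $U$ is nondecreasing. Let $\Omega'$ be the intersection of the three increasing events
$$\{\xi_j\ge\bar\xi_j-\varepsilon k^{-1/6}\text{ for }J\le j\le k+1-J\},\quad\{\xi_J\ge2\sqrt k+Mk^{-1/6}\},\quad\{\xi_k\ge\bar\xi_{k+1-J}\}.$$
The first has probability at least $1/2$, by Lemma 6 with $\psi=1$. By (D), the probabilities of the other two stay bounded away from zero. For the second, this holds because the Airy kernel has infinite rank on $(M,\infty)$. For the third, it holds because the Tracy–Widom distribution function is positive everywhere. By (B), $\mathbb P(\Omega')\ge p_0>0$ for large $k$, where $p_0$ does not depend on $k$ or $L$.

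If $\xi\in\Omega$ and $\xi'\in\Omega'$, then $\xi_j\le\xi_j'+2\varepsilon k^{-1/6}$ for every $j$. The eigenvalue dynamics preserves the coordinatewise order, by [25, Lemma 4.3.6] and a time change. A common shift of all eigenvalues only decays in time. Hence $g(\xi)\le g(\xi')+2C_1\varepsilon L$. Exponentiating and averaging over $\xi'\in\Omega'$ gives
$$\sup_\Omega g\le\log\mathbb Ee^F+2C_1\varepsilon L+\log(1/p_0).\tag{15}$$
For nonincreasing $U$, use the image of $\Omega'$ under $H\to-H$.

The right side of (15) is nonnegative because $\mathbb EF\ge0$. So (13)–(15) give
$$\limsup e\le\Lambda_L(\sigma)+c_0+2C_1\varepsilon+L^{-1}\log(1/p_0)+C\sqrt\delta.$$
Let $L\to\infty$, and then $\varepsilon,\delta\to0$. ∎

### 4.3 The case $s<1/2$: proof of Theorem 1

We may assume $s\ne0$. With $\sigma_k=2s\sqrt{k/m}$,
$$\beta S_m=\tfrac43sm+X+O(1),\qquad X=\tfrac12\sum_{k\le m}k^{-2/3}\sigma_k\chi_k.$$
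We must show that $m^{-1/3}\log\mathbb Ee^X\to G(s)$.

#### Lower bound

For $L\ge1$ divide the indices into the blocks
$$K_i=\{k\le m:\ (i-1)L<\tfrac32k^{1/3}\le iL\}.\tag{16}$$
Let $X_i$ be the part of $X$ coming from $K_i$. All the $X_i$ are monotone in the same direction, so (B) gives $\mathbb Ee^X\ge\prod_i\mathbb Ee^{X_i}$.

Each $\log\mathbb Ee^{X_i}$ is at least $-CL$. For the block containing $\lceil v^2m\rceil$, with $0<v<1$, it tends to $L\Lambda_L(2sv)$ by (D) and (F). The blocks have equal length in the variable $v^{2/3}$. Fatou's lemma therefore gives
$$\liminf m^{-1/3}\log\mathbb Ee^X\ge\int_0^1\Lambda_L(2sv)\,v^{-1/3}dv.$$
Let $L\to\infty$ and use Fatou's lemma again.

#### Upper bound with a cutoff

Define
$$\hat\chi_k=\min(\chi_k,m^{2/5}k^{1/6})\quad\text{if }s>0,\qquad\hat\chi_k=\max(\chi_k,-\sqrt k)\quad\text{if }s<0.$$
Let $\hat X$ be $X$ with $\hat\chi_k$ in place of $\chi_k$. Choose $c_0=2|s|\sup_k\mathbb E|\chi_k|$ and put
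$$U_k(\chi_k)=k^{2/3}\big(e^{k^{-2/3}(\sigma_k\hat\chi_k+c_0)}-1\big).$$
These functions are bounded, monotone and uniformly Lipschitz. They satisfy $U_k(0)\le C$ and $\mathbb EU_k\ge0$.

It remains to check the form bound in Lemma 8. For $s<0$ we have $(U_k)_+\le C+C\min(\chi_-,\sqrt k)$. For $s>0$,
$$\max_{k\le m}\mathrm{Lip}\,U_k\le\max_{k\le m}\sigma_k\exp\big(2sm^{-1/10}+c_0k^{-2/3}\big)\to2s<1.$$
In both cases Lemma 5 gives the form bound, uniformly in $k\le m$ for large $m$.

Write $e_k=e_k(U_k)$. By Lemma 8 these numbers are nonnegative and uniformly bounded, and $e_k\to\Lambda(2sv)+c_0$ when $k/m\to v^2>0$. This also shows that $\Lambda$ is finite on $(-\infty,1)$. Being convex, $G$ is therefore continuous on $(-\infty,\frac12)$.

By the definition of $e_k$,
$$e^{k^{-2/3}(\sigma_k\hat\chi_k+c_0)}\le1+k^{-2/3}e_k+\mathcal N/k\le(1+k^{-2/3}e_k)(1+\mathcal N/k).$$
Lemma 2 and dominated convergence now give
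$$\log\mathbb Ee^{\hat X}\le\tfrac12\sum_{k\le m}k^{-2/3}(e_k-c_0)=G(s)m^{1/3}+o(m^{1/3}).\tag{17}$$

#### Removal of the cutoff

Let $s<0$. Then
$$X-\hat X=|s|\sum_k(mk)^{-1/2}\,k^{1/3}(-\chi_k-\sqrt k)_+,\qquad\sum_k(mk)^{-1/2}\le2.$$
By convexity and (C), $\mathbb Ee^{q(X-\hat X)}\le C_q$ for every $q>0$. Apply Hölder's inequality, and use (17) with $(1+\eta)s$ in place of $s$. This bounds $\limsup m^{-1/3}\log\mathbb Ee^X$ by $G((1+\eta)s)/(1+\eta)$. Let $\eta\to0$.

Let $0<s<1/2$ and $\eta=m^{-1/10}$. The cutoff acts only if $x_l>2\sqrt l+\eta\sqrt m$ for some $l$. We estimate the contribution of this region by (11), where now $\theta_k=\sqrt k$ and $\Phi=4s/3$.

If $x_m>(2+\eta/2)\sqrt m$, use $\theta=(1+\eta)\sqrt m$ in Lemma 7. This multiplies the right side of (11) by
$$\exp\big(m[\log(1+\eta)+\eta+\eta^2/2]-\eta\sqrt m\,x_m\big)\le e^{-m\eta^2/6}.$$

Otherwise $x_m-x_l$ lies at least $\eta\sqrt m/2$ below its mean under the product density in (11). It is a sum of independent nonnegative variables whose second moments add up to $O(\log m)$. By Chernoff's bound, this has probability at most $e^{-cm\eta^2/\log m}$.

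After summation over $l$, the region contributes at most $\exp(\frac43sm-m^{3/4})$ to $\mathbb Ee^{\beta S_m}$ for large $m$. By (12) this is negligible. ∎

## 5. Asymptotic behaviour of the current

### 5.1 Gaussian fluctuations: proof of Theorem 3

The formula for the mean follows from (C) and (D). For the fluctuations we use Newman's method for associated variables [26], as Pu [12] did for the Airy processes. It requires a summable covariance bound that is uniform in the matrix size.

**Lemma 9.** *For $k\le l$ and $\tau=(l-k)/l^{2/3}$,*
$$0\le\mathrm{Cov}(\lambda_k,\lambda_l)\le Ck^{-1/2}l^{1/6}(1+\tau)^{-3/2}.$$

*Proof.* Positivity is (B). Let $v$ be the unit top eigenvector of $H_{k+1}$. Using its first $k$ coordinates as a trial vector for $H_k$ gives
$$0\le\lambda_{k+1}-\lambda_k\le2\|H_{k+1}\|\frac{|v_{k+1}|^2}{1-|v_{k+1}|^2}.$$
The variable $|v_{k+1}|^2$ has the $\mathrm{Beta}(1,k)$ law and is independent of the spectrum. Hence $\mathbb E(\lambda_{k+1}-\lambda_k)\le C/\sqrt k$.

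By Lemma 3, multiplication by $\lambda_k$, compressed to degrees at most $A\le k/2$, lies between $\mathbb E\lambda_{k-A}$ and $\mathbb E\lambda_{k+A}$. Subtract $\mathbb E\lambda_k$ and apply this operator to the vector $1$. We obtain
$$\|1_{\mathcal N\le A}(\chi_k-\mathbb E\chi_k)\|\le CAk^{-1/3}.$$
For $A>k/2$ the same bound follows from (C).

The covariance is computed with the operator $P_{l-1}\cdots P_k$, which preserves the degree. Splitting at degree $A$ and using Lemma 2 gives
$$\mathrm{Cov}(\chi_k,\chi_l)\le CA^2(kl)^{-1/3}+C(1+A/l)^{-(l-k)/2}.$$
For $\tau\ge1$ choose $A=l^{1/3}\tau^{-3/4}$. For $\tau<1$ use Cauchy–Schwarz. ∎

Lemma 9 and (D) show that the covariance of $\mathcal A$ is nonnegative and integrable. It is also continuous and positive at zero, so $0<D<\infty$.

In the sum $\sum_{k<l}\mathrm{Cov}(\lambda_k,\lambda_l)$, the terms with $k<l/2$ contribute $O(l^{1/6})$. By dominated convergence, the other terms contribute $(D+o(1))l^{1/3}$. Summing over $l$ gives $\mathrm{Var}\,S_m\sim\frac32Dm^{4/3}$.

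Now take the blocks (16) with $L=\log m$, and put $Z_i=\sum_{k\in K_i}(\lambda_k-\mathbb E\lambda_k)$. For $l\in K_i$ let $\tau_l=(l-\min K_i)/l^{2/3}$. By Lemma 9, the covariance of $\lambda_l$ with all earlier blocks is at most
$$Cl^{1/3}(1+\tau_l)^{-1/2}+Cl^{1/6}.$$
For any fixed $\tau_0$, only $o(m)$ indices have $\tau_l\le\tau_0$. Therefore $\sum_{i<j}\mathrm{Cov}(Z_i,Z_j)=o(m^{4/3})$.

Newman's inequality for associated variables states that
$$\Big|\mathbb Ee^{iu\sum Z_j}-\prod_j\mathbb Ee^{iuZ_j}\Big|\le u^2\sum_{i<j}\mathrm{Cov}(Z_i,Z_j).$$
So on the scale $m^{2/3}$ the $Z_i$ may be replaced by independent copies. There are $O(m^{1/3}/L)$ of them, and $\|Z_i\|_3\le CL\sqrt m$ by (C). The Lyapunov ratio is $O(L^2m^{-1/6})$, which tends to zero. ∎

### 5.2 The lattice model: proof of Theorem 4

We use strong approximation, as in [27, 28]. Number the particles from the right. Let $R_k$ be the Bernoulli walk of jump attempts of particle $k$, and let $d_k$ be its displacement. If $g_k$ is the initial number of empty sites between particles $k$ and $k-1$, then $d_1=R_1$ and
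$$d_k(n)=\min\big(d_k(n-1)+R_k(n)-R_k(n-1),\ d_{k-1}(n)+g_k\big).$$
By induction, $d_k(t)$ differs by at most $\sum g_i=O(m)$ from
$$\min_{0=t_0\le\dots\le t_k=t}\ \sum_{i\le k}\big(R_i(t_i)-R_i(t_{i-1})\big).$$

By the Komlós–Major–Tusnády theorem [29], the walks can be coupled independently to Brownian motions so that
$$\mathcal E_i=\sup_{u\le t}\big|R_i(\lfloor u\rfloor)-\tilde pu+\sqrt{\tilde p(1-\tilde p)}\,B_i(u)\big|$$
satisfies $\mathbb Ee^{c\mathcal E_i}\le t^C$. By (A) and Brownian scaling, this gives a coupling in which
$$|y_t+S_m|\le\mathcal R=Ct^{-1/2}\Big(m\sum_{i\le m}\mathcal E_i+m^2\Big).$$

In case (ii), $\|\mathcal R\|_2\le Cm^2t^{-1/2}\log t=o(m^{2/3})$, and Theorem 3 transfers to $y_t$.

In case (i), independence and Jensen's inequality give, for every fixed $q>0$,
$$\log\mathbb Ee^{q\mathcal R/\sqrt m}\le C_qm^{3/2}t^{-1/2}\log t=o(m^{1/3}).$$
Apply Hölder's inequality in both directions to $\beta(S_m-\frac43m^{3/2})$ and $\beta(-y_t-\frac43m^{3/2})$, and let the exponent tend to one. By continuity of $G$ and $\Psi$, the asymptotics (3) and (5) hold for $\mathbb Ee^{-\beta y_t}$. Finally, $mt\gamma^2=O(1)$, so (1) gives $\log\mathcal P_t(X^0)=\log\mathbb Ee^{-\beta y_t}+O(1)$. ∎

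## 6. Discussion and conclusion

We have obtained the many-particle limit of the crossover function in the scaling $\alpha\sim m^{-1/2}$. The scaling function anticipated in [3] is the average $G$ of the free energy $\Lambda$ of the area under the Airy$_2$ process. The skew distribution of the current at fixed $m$ becomes Gaussian as $m$ grows, with a variance that carries the KPZ exponents.

The transition has a simple heuristic picture. The $k$-th particle from the front feels the tilt $2s\sqrt{k/m}$ against a restoring force of unit strength, which is the coefficient of $\mathcal H$ in the first bound of Lemma 5. At $s=1/2$ the tilt on the last particle reaches this value. For larger $s$ the optimal profile $\ell$ shows the last $(1-a^2)m$ particles lagging by a macroscopic distance, while the others keep their typical positions to leading order.

Several questions are not settled here. We have no closed formula for $\Lambda$, and for $s\ge1/2$ we have determined only the term of order $m$. The passage to the vicious walker asymptotics at large positive $\alpha$ lies beyond our scaling. On the lattice, the case of $m$ proportional to $t$ would require a discrete version of Section 3.

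## References

1. B. Derrida, J. L. Lebowitz, Phys. Rev. Lett. 80 (1998) 209.
2. S. Prolhac, *Current fluctuations for totally asymmetric exclusion on the relaxation scale*, arXiv:1410.2557.
3. T. C. Dorlas, A. M. Povolotsky, V. B. Priezzhev, *From vicious walkers to TASEP*, arXiv:0812.0255.
4. M. E. Fisher, J. Stat. Phys. 34 (1984) 667.
5. P. W. Glynn, W. Whitt, Ann. Appl. Probab. 1 (1991) 546.
6. Yu. Baryshnikov, Probab. Theory Related Fields 119 (2001) 256.
7. J. Warren, Electron. J. Probab. 12 (2007) 573.
8. P. J. Forrester, T. Nagao, J. Stat. Mech. (2011) P08011.
9. T. Weiss, P. Ferrari, H. Spohn, *Reflected Brownian Motions in the KPZ Universality Class*, Springer, 2017.
10. E. Paquette, O. Zeitouni, arXiv:1505.05627.
11. Z. Bao, G. Cipolloni, L. Erdős, J. Henheik, O. Kolupaiev, *Decorrelation transition in the Wigner minor process*, arXiv:2503.06549.
12. F. Pu, *Ergodicity, CLT and asymptotic maximum of the Airy$_1$ process*, arXiv:2311.11217.
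13. L. Chen, F. Pu, *Two-time spatial decorrelation for the flat KPZ fixed point*, arXiv:2607.17113.
14. T. Weiss, *Upper tail large deviations for Brownian motions with one-sided collisions*, arXiv:2503.15018.
15. C. Donati-Martin, M. Maïda, *Large deviations for the largest eigenvalue of an Hermitian Brownian motion*, arXiv:1102.2970.
16. J. Quastel, L.-C. Tsai, *Hydrodynamic large deviations of TASEP*, arXiv:2104.04444.
17. S. Das, D. Dauvergne, B. Virág, *Upper tail large deviations of the directed landscape*, arXiv:2405.14924.
18. S. Karlin, Y. Rinott, J. Multivariate Anal. 10 (1980) 467.
19. M. Ledoux, B. Rider, *Small deviations for beta ensembles*, arXiv:0912.5040.
20. C. A. Tracy, H. Widom, Comm. Math. Phys. 252 (2004) 7.
21. F. Götze, A. Tikhomirov, Cent. Eur. J. Math. 3 (2005) 666.
22. J. Gustavsson, *Gaussian fluctuations of eigenvalues in the GUE*, arXiv:math/0401076.
23. R. Lyons, Publ. Math. IHÉS 98 (2003) 167.
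24. P. R. Halmos, Trans. Amer. Math. Soc. 144 (1969) 381.
25. G. W. Anderson, A. Guionnet, O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.
26. C. M. Newman, Comm. Math. Phys. 74 (1980) 119.
27. J. Baik, T. M. Suidan, Int. Math. Res. Not. (2005) 325.
28. T. Bodineau, J. Martin, Electron. Commun. Probab. 10 (2005) 105.
29. J. Komlós, P. Major, G. Tusnády, Z. Wahrsch. Verw. Gebiete 34 (1976) 33.
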